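\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathbb P^{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Holomorphic injectivity and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nollet and Xavier proved that a local biholomorphism $F:X\to\C^{n}$,
$n\geq 2$, takes a value $q$ only once if every complex line through $q$
pulls back to a rigid domain of $\CP$. We give a short proof which uses no
function theory. Two points over $q$ determine an explicit $2$-form, whose
square we integrate in two ways with different results. The argument
requires only that the pre-images be connected and planar. Thus rigidity
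can be dropped, and $F$ may be any local diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Deciding when a locally invertible map is one-to-one is an old problem in
analysis and geometry. One approach looks at the pre-images of affine
subspaces (see \cite{Ba,Xa} and their references). For instance, if a real
line through $q$ has connected pre-image under a local diffeomorphism
$X\to\mathbb R^{m}$, then the map is monotone along that pre-image, so at
most one point lies over $q$. For complex lines connectedness no longer
suffices, and Nollet and Xavier supplemented it with a conformal condition.
A connected open set $U\subset\CP$ is called {\it rigid} if every
holomorphic embedding $U\hookrightarrow\CP$ is the restriction of a
M\"obius transformation. Their main result is the following.

\begin{thm}[{\cite[Theorem 1.1]{NX}}]\label{NXthm}
Let $F:X\to\C^{n}$ be a local biholomorphism from a connected complex
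manifold of dimension $n\geq 2$, and let $q\in F(X)$. If each complex line
through $q$ has pre-image conformal to a rigid domain of $\CP$, then
$F^{-1}(q)$ is a single point.
\end{thm}

The proof in \cite{NX} turns two points over $q$ into a section of
$\mathbb R\mathbb P^{2n-1}\to\C\mathbb P^{n-1}$. Most of the work goes into
showing that the section is continuous, by means of the
Bieberbach--Gronwall estimates, normal families and repeated diagonal
arguments. Later work also proceeds by constructing continuous sections.
Chen and Xavier \cite{CX} use geodesics to treat simply connected
pre-images, under a curvature assumption on $X$. Xavier \cite{Xa} recovers
the case of polynomial maps using harmonic functions and elliptic
estimates.

The proof given here constructs no section and takes no limits. It applies
to a wider class of maps. Call a surface {\it planar} if it is
diffeomorphic to an open subset of the sphere $S^{2}$.

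\begin{thm}\label{main}
Let $F:X\to\C^{n}$ be a local diffeomorphism of smooth manifolds with
$n\geq 2$, and let $q\in F(X)$. If each complex line through $q$ has
connected planar pre-image, then $F^{-1}(q)$ is a single point.
\end{thm}

A rigid domain is connected and planar by definition, so Theorem
\ref{main} contains Theorem \ref{NXthm}. Neither connectedness nor
planarity can be omitted (Example \ref{sharp}). An example in \cite{NX}
appears to show that rigidity is needed as well, but one of the pre-images
in it is disconnected (Example \ref{rigid}).

The idea is as follows. Given two points over $q$, we write down a
$2$-form $\omega$ concentrated near them, with opposite signs at the two
points. Its integral over the pre-image of each line is proportional to
$1+(-1)=0$, while $\int\omega\wedge\omega$ is a nonzero multiple of
$1^{2}+(-1)^{2}$. Connectedness allows us to correct $\omega$ so that it
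vanishes on these pre-images, and planarity then forces
$\int\omega\wedge\omega=0$. Letting $q$ vary, we obtain:

\begin{corollary}\label{global}
A local diffeomorphism $F:X\to\C^{n}$ with $n\geq 2$ is injective if every
complex line meeting $F(X)$ has connected planar pre-image.
\end{corollary}

This includes \cite[Corollary 1.2]{NX} and, since smooth rational curves
are planar, the criterion for \'etale morphisms in
\cite[Corollary 1.3]{NX}. It also removes the curvature assumption from
\cite[Corollary 1.3]{CX}.

Section two contains the proof of Theorem \ref{main}, apart from one
partition of unity argument, followed by the examples. That argument
occupies section three.

\vskip10pt
\noindent
{\bf Sources.} Two ideas come from \cite{NX}: that the Hopf map is the
obstruction, and that unitary rotations carry a compact part of one
pre-image into its neighbors. Our computation is modeled on a classical
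one for ruled surfaces (Example \ref{ruled}), familiar from Mori's bend and
break \cite{Mo}. It was Koll\'ar who pointed out that Mori's ideas apply to
the algebraic case, as recorded in \cite{NX}. The form $\omega$ is built
from the standard Thom form of a plane bundle \cite[\S 6]{BT}.

\section{Main ideas and examples}

Here we prove Theorem \ref{main}, postponing Lemma \ref{patch} to section
three, and then examine the hypotheses. All forms are smooth. Connectedness
and planarity are each used once, through the two parts of the following
standard fact.

\begin{fact}\label{surfaces}
Let $S$ be an oriented surface.
\begin{enumerate}
\item[(a)] If $S$ is connected, then a compactly supported $2$-form on $S$
with integral zero is the differential of a compactly supported $1$-form.
\item[(b)] If $S$ is planar, then $\int_{S}\alpha\wedge\beta=0$ for all
closed compactly supported $1$-forms $\alpha,\beta$ on $S$.
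\end{enumerate}
\end{fact}

Part (a) says that integration identifies $H^{2}_{c}(S)$ with $\mathbb R$
\cite[Corollary 5.8]{BT}. For (b) we may assume that $S$ is connected.
Embed $S$ in $S^{2}$ and extend both forms by zero. On the sphere
$\alpha=du$ for some function $u$, and $\int_{S^{2}}d(u\beta)=0$ by Stokes'
theorem.

The next example is only motivation, and the proof does not depend on it.

\begin{example}\label{ruled}
The difference of two sections $E_{a},E_{b}$ of a ruled surface is
numerically a multiple of a fibre \cite[V, Proposition 2.3]{Ha}, so
$(E_{a}-E_{b})^{2}=0$. Hence there cannot be two disjoint sections of
self-intersection $-1$. Now if $F:X\to\C^{2}$ is a local biholomorphism
with $F(a)=F(b)=0$ and $a\neq b$, then blowing up $F^{-1}(0)$ gives a
surface over $\CP$ with two such sections, namely the exceptional curves
over $a$ and $b$. Its fibres are not compact and need not form a bundle,
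so we carry out the computation with differential forms. The form
$-\omega/2\pi$ below plays the role of $E_{a}-E_{b}$.
\end{example}

\vskip10pt \noindent{\bf Proof of Theorem \ref{main}}
\vskip5pt
We may take $q=0$. Replacing $F$ by $F^{-1}(P)\to P$ for a two-dimensional
complex subspace $P\subset\C^{n}$, we may also take $n=2$. Suppose that
$F(a)=F(b)=0$ with $a\neq b$. Write $F=(z,w)$ and $r=|F|$, and set
$$
Y=X-F^{-1}(0),\qquad p=[z:w]:Y\to\CP,\qquad Y_{l}=p^{-1}(l).
$$
The fibre $Y_{l}$ is $F^{-1}(l)$ minus a closed discrete set, so it is
connected and planar. Orient $Y$ and each $Y_{l}$ by pulling back the
complex orientations. The map $p$ is a submersion, hence locally a
projection, so Fubini's theorem allows us to integrate $4$-forms first
along the fibres and then over $\CP$.

\vskip8pt
\noindent{\it Step 1: a form whose square has nonzero integral.}
Pull back to $Y$ the unitarily invariant connection form of the Hopf map:
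$$
\lambda=r^{-2}\operatorname{Im}(\bar z\,dz+\bar w\,dw).
$$
On each $Y_{l}$ it restricts to $d\theta$, where $\theta$ is the polar
angle in the line $l$. On $Y'=\{z\neq 0\}$ write $w/z=x+iy$. Then
$$
\lambda=d\arg z+\frac{x\,dy-y\,dx}{1+x^{2}+y^{2}},\qquad
d\lambda=\frac{2\,dx\wedge dy}{(1+x^{2}+y^{2})^{2}}.
$$
Thus $d\lambda=p^{*}\sigma$ on $Y$, where $\sigma$ is the round area form
on $\CP$ of total area $2\pi$. In particular $d\lambda$ vanishes on the
fibres and $d\lambda\wedge d\lambda=0$.

Choose disjoint open neighborhoods $B_{a},B_{b}$ of $a,b$ which $F$ maps
diffeomorphically onto a ball of radius $3\epsilon$ about $0$. Let $h$ be a
smooth function with $h(t)=1$ for $t\leq\epsilon$ and $h(t)=0$ for
$t\geq 2\epsilon$. Define
$$
\chi=\begin{cases} h(r)&\text{on }B_{a},\\
-h(r)&\text{on }B_{b},\\
0&\text{elsewhere},\end{cases}
\qquad\quad
\omega=d(\chi\lambda)=d\chi\wedge\lambda+\chi\,d\lambda .
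$$
The form $d\chi$ is supported in the compact subset
$C=(B_{a}\cup B_{b})\cap\{\epsilon\leq r\leq 2\epsilon\}$ of $Y$, which
meets each fibre in two annuli. Integrating over these in polar
coordinates gives, for $k=1,2$ and every $l$,
\begin{equation}\label{polar}
\int_{Y_{l}}d(\chi^{k})\wedge\lambda=-2\pi\bigl(1+(-1)^{k}\bigr).
\end{equation}
The restriction of $\omega$ to $Y_{l}$ is that of $d\chi\wedge\lambda$, so
the case $k=1$ shows that
\begin{equation}\label{zero}
\omega|_{Y_{l}}\text{ is supported in }C\cap Y_{l}
\quad\text{and}\quad\int_{Y_{l}}\omega=0 .
\end{equation}
On the other hand,
$\omega\wedge\omega=d(\chi^{2})\wedge\lambda\wedge p^{*}\sigma$ is
supported in $C$, and the case $k=2$ gives
\begin{equation}\label{nonzero}
\int_{Y}\omega\wedge\omega=-4\pi\int_{\CP}\sigma=-8\pi^{2}.
\end{equation}

\vskip8pt
\noindent{\it Step 2: connectedness.}
By (\ref{zero}) and Fact \ref{surfaces}(a), $\omega$ has a compactly
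supported primitive on each fibre. In section three we patch these together
to obtain:

\begin{lemma}\label{patch}
There is a compactly supported $1$-form $\xi$ on $Y$ such that
$\Omega=\omega-d\xi$ restricts to zero on every fibre.
\end{lemma}

Since $\Omega\wedge\Omega-\omega\wedge\omega$ is the differential of the
compactly supported form $\xi\wedge(d\xi-2\omega)$, Stokes' theorem and
(\ref{nonzero}) give
\begin{equation}\label{still}
\int_{Y}\Omega\wedge\Omega=-8\pi^{2}.
\end{equation}

\vskip8pt
\noindent{\it Step 3: planarity.}
On $Y'$ the forms $dx,dy,dz,d\bar z$ are a coframe, and the fibres are the
level sets of $(x,y)$. As $\Omega$ vanishes on the fibres, it has no
$dz\wedge d\bar z$ term. So there is a unique expression
$$
\Omega=dx\wedge\alpha+dy\wedge\beta+f\,dx\wedge dy
$$
in which $\alpha$ and $\beta$ are real $1$-forms involving only $dz$ and
$d\bar z$. Multiplying $d\Omega=0$ by $dy$ and by $dx$, we find
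$dx\wedge dy\wedge d\alpha=dx\wedge dy\wedge d\beta=0$. This says that
$\alpha$ and $\beta$ are closed on each fibre $Y_{l}\subset Y'$.

Outside the compact set $C\cup\supp\xi$, the form $\Omega=\chi\,d\lambda$
is a multiple of $dx\wedge dy$, so $\alpha=\beta=0$ there. As $Y_{l}$ is
closed in $Y$, both forms have compact support on $Y_{l}$. Hence
$\int_{Y_{l}}\alpha\wedge\beta=0$ by Fact \ref{surfaces}(b). Finally,
$\Omega\wedge\Omega=-2\,dx\wedge dy\wedge\alpha\wedge\beta$ on $Y'$, and
$Y-Y'$ is a single fibre, of measure zero. Therefore
$$
\int_{Y}\Omega\wedge\Omega
=-2\int_{\mathbb R^{2}}\Bigl(\int_{Y_{[1:x+iy]}}\alpha\wedge\beta\Bigr)
dx\,dy=0,
$$
contradicting (\ref{still}).
\hfill\qed
\vskip10pt

\begin{remark}
The proof uses only the lines through $q$ in one complex $2$-plane. It
needs connectedness for all of these, but planarity only for almost all.
\end{remark}

\begin{example}\label{sharp}
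Both hypotheses are needed, as examples in \cite{NX} show. For
$F(z,w)=(e^{z}-1,w)$, every line through $0$ except $\{0\}\times\C$ pulls
back to a copy of $\C$. The remaining line pulls back to the planar but
disconnected surface $2\pi i\mathbb Z\times\C$, and $F^{-1}(0)$ is infinite
\cite[Example 2.4]{NX}. Projecting a general surface of degree at least
three in $\C\mathbb P^{3}$ gives examples with connected pre-images of
positive genus \cite[Example 2.5]{NX}.
\end{example}

\begin{example}\label{rigid}
In \cite[Example 2.7]{NX} the map $F(z,w)=((w+2)e^{7z},w)$ is restricted to
a neighborhood of $D\times\{0\}$ in $D\times D$, where $D$ is the unit
disc. It takes the value $q=(2,0)$ at both $(0,0)$ and $(2\pi i/7,0)$. It
is asserted there that all lines through $q$ have connected planar
pre-images, which would contradict Theorem \ref{main}.

The assertion fails for $l=\{2\}\times\C$. On $F^{-1}(l)$ the continuous
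function $7z+\operatorname{Log}(1+w/2)$ takes values in $2\pi i\mathbb Z$,
and it equals $0$ and $2\pi i$ at the two points above. So $F^{-1}(l)$ is
disconnected for every choice of neighborhood. The proof of Theorem
\ref{NXthm} in \cite{NX} does not rely on this example.
\end{example}

\section{The patching proof}

It remains to prove Lemma \ref{patch}, and we keep the notation of section
two. Fibrewise primitives exist for general submersions with connected
fibres (compare \cite[Lemma 9.9]{CM}). In our case there is a direct
argument: rotate a primitive from one fibre to its neighbors, and then use
a partition of unity on $\CP$.

Fix $l\in\CP$. By (\ref{zero}) and Fact \ref{surfaces}(a), there is a
compactly supported $1$-form $\xi_{l}$ on $Y_{l}$ with
$d\xi_{l}=\omega|_{Y_{l}}$. Let $K=\supp\xi_{l}\cup(C\cap Y_{l})$, and let
$V$ be a relatively compact open neighborhood of $K$ in $Y_{l}$. In a
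unitary basis of $\C^{2}$ whose first vector spans $l$, put
$$
A_{s}=\begin{pmatrix}0&-\bar s\\ s&0\end{pmatrix},\qquad
g_{s}=\exp A_{s}\in U(2)\qquad(s\in\C).
$$
In this basis $g_{s}l=[1:s+O(|s|^{3})]$, so $s\mapsto g_{s}l$ maps a small
disc $\Delta$ about $0$ diffeomorphically onto a neighborhood $U$ of $l$.

The linear vector field $v\mapsto A_{s}v$ lifts through $F$ to a vector
field on $Y$, which depends smoothly on $s$ and is zero for $s=0$. Its
time-one map $\phi_{s}$ is a diffeomorphism between open subsets of $Y$,
and $F\circ\phi_{s}=g_{s}\circ F$. Since $\overline V$ is compact, we may
shrink $\Delta$ (and $U$) so that $\phi_{s}$ is defined on $V$ for all
$s\in\Delta$. The flow preserves $\lambda$ and $r$. It also preserves
$\chi$, which is locally a function of $r$, and on $B_{a}$ and $B_{b}$ it
is simply a rotation in the chart $F$. Hence
\begin{equation}\label{invariant}
\phi_{s}^{*}\omega=\omega
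\qquad\text{and}\qquad
\phi_{s}(C\cap Y_{l})=C\cap Y_{g_{s}l}.
\end{equation}

The smooth map $\Phi:\Delta\times V\to Y$ given by
$\Phi(s,\cdot)=\phi_{s}$ embeds $\{s\}\times V$ as an open subset of the
fibre over $g_{s}l$. Since $s\mapsto g_{s}l$ is a diffeomorphism, $\Phi$ is
an injective immersion of $4$-manifolds, and so a diffeomorphism onto an
open set. Let $\zeta$ be the $1$-form on this open set for which
$\Phi^{*}\zeta$ is the pull-back of $\xi_{l}$ under $\Delta\times V\to V$.

If $\rho$ is a smooth function with compact support in $U$, then
$(\rho\circ p)\zeta$ has compact support in $\Phi(\Delta\times K)$, so it
extends by zero to $Y$. We claim that
\begin{equation}\label{local}
d\bigl((\rho\circ p)\zeta\bigr)\big|_{Y_{m}}=\rho(m)\,\omega|_{Y_{m}}
\qquad\text{for every }m\in\CP .
\end{equation}
For $m\notin U$ both sides vanish, so let $m=g_{s}l$ with $s\in\Delta$.
The function $\rho\circ p$ is constant on $Y_{m}$. On $\phi_{s}(V)$,
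therefore, both sides pull back under $\phi_{s}$ to
$\rho(m)\,d\xi_{l}$, by the first part of (\ref{invariant}). On
$Y_{m}-\phi_{s}(K)$ both sides vanish, by (\ref{zero}) and the second part
of (\ref{invariant}). This proves (\ref{local}).

Finally, cover $\CP$ by finitely many such neighborhoods $U_{j}$, with
corresponding forms $\zeta_{j}$, and let $\{\rho_{j}\}$ be a subordinate
partition of unity. The form $\xi=\sum_{j}(\rho_{j}\circ p)\zeta_{j}$ has
compact support in $Y$, and summing (\ref{local}) gives
$d\xi|_{Y_{m}}=\omega|_{Y_{m}}$ for all $m$. This proves Lemma \ref{patch},
and with it Theorems \ref{main} and \ref{NXthm}.
\qed

\end{document}
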